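\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Satz}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Folg}[Theo]{Corollary}
\newtheorem{Axio}[Theo]{Axiom}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Bem}[Theo]{Remark}
\renewcommand{\H}{\mathrm H}
\newcommand{\h}{\mathrm h}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ql}{{\mathbb Q_\ell}}
\newcommand{\one}{\mathbf 1}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\GG}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Jannsen's conjecture and motives of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
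\maketitle

\begin{abstract}
Beilinson conjectured that mixed motives over a number field $F$ have cohomological dimension one. We show that this vanishing statement alone implies Jannsen's conjecture $\H^2(G_S, \H^i(X_{\overline F}, \Ql(n))) = 0$ for $n > i+1$, for all smooth projective $X/F$ and all primes $\ell$. It therefore implies that $\ell$-adic $f$-cohomology has the dimension predicted by Bloch and Kato in this range, and it implies the weak Leopoldt conjecture. Nothing is assumed about regulators or about the size of motivic cohomology. The main tool is unconditional: locally trivial classes in $\H^2$ are cup products with any sufficiently non-split extension.
\end{abstract}

This paper is about the size of $f$-cohomology. Let $X$ be smooth and projective over a number field $F$, and let $V = \H^i(X_{\overline F}, \Ql(n))$. Motivic $f$-cohomology is cut out of motivic cohomology by the Selmer group $\H^1_f(F,V)$ of Bloch and Kato \cite{BK}. Scholbach \cite{Scholbach} interprets it as the cohomology of a motive over the ring of integers, assuming a list of standard conjectures on mixed motives. For the intended application to special $L$-values one needs to know how large these groups are. The list contains no statement about this. We show that for $n > i+1$ the size of the $\ell$-adic group is nevertheless forced by one item on it, namely that $\Ext^2$ vanishes for mixed motives over $F$.

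The link is a conjecture of Jannsen \cite[Conj.~1]{Jannsen}. Let $S$ be a finite set of places containing those above $\ell$ and $\infty$ and those of bad reduction, and let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$. The part of the conjecture that concerns positive twists reads
\begin{equation}\label{J}
\H^2(G_S, \H^i(X_{\overline F}, \Ql(n))) = 0 \quad \text{for } n > i+1.
\end{equation}
For $i=0$ this is a theorem of Soul\'e \cite{Soule}. Euler systems give the analogous vanishing for all but finitely many twists of a modular form \cite{Kato}; see \cite{Bars} for Hecke characters. For general $X$, the usual way to derive (\ref{J}) from motivic conjectures is a count of dimensions. It requires both that motivic cohomology has the rank predicted by Beilinson and that the $\ell$-adic regulator is surjective \cite{Jannsen}.

The main results (Theorems \ref{jannsen} and \ref{selmer}, Corollary \ref{leopoldt}) dispense with both requirements. Suppose that $\ell$-adic cohomology factors over \emph{some} abelian tensor category in which $\Ext^2$ vanishes, in the sense of Section \ref{motives}. Then (\ref{J}) holds for all $X$ and $\ell$. For $n > i+1$ one has
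$$\dim_\Ql \H^1_f(F,V) = \dim_\R \H^{i+1}_{\mathcal D}(X_{/\R}, \R(n)), \qquad \H^1_f(F, V^\vee(1)) = 0,$$
and the weak Leopoldt conjecture holds for all $i$ and $n$. It is enough to have such a category over $\Q$. These results are conditional: we do not prove that the category exists, and so we do not prove (\ref{J}) outright. An unconditional way to put them is that a single counterexample to (\ref{J}) or to the weak Leopoldt conjecture would rule out every theory of mixed motives of cohomological dimension one.

The Galois-theoretic input needs no conjecture (Theorem \ref{generation}). Its simplest case is the following. Let $V$ be irreducible and pure of negative weight, and let $\xi$ be \emph{any} nonzero class in $\H^1(G_S,V)$. Then every locally trivial class in $\H^2(G_S, V(1))$ is a linear combination of cup products $\xi \cup b$ with $b \in F^\times$. If $\xi$ is motivic, these products come from $\Ext^2$. In general, however, no motivic $\xi$ is known. We use instead a chain of extensions, coming from hypersurface sections, that leads from $\H^i(X)$ down to an Artin motive. The intermediate terms of the chain carry Galois cohomology classes which are not known to be motivic. But they span a finite-dimensional space, whereas $F^\times$ has infinite rank. A second Kummer class, placed at the other end of the chain, can therefore be chosen to annihilate them. This step costs one Tate twist, and the range that results is exactly that of (\ref{J}).

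The paper is organized as follows. Section \ref{galois} proves a Hasse principle for mixed Galois representations and deduces the statement on cup products. Section \ref{pencils} supplies non-split extensions. Both sections are unconditional. Section \ref{motives} states the axioms on mixed motives and builds the chains. Section \ref{fcoh} contains the main theorems.

Detecting cohomology classes on Frobenius elements by means of the Lie algebra of the Galois image goes back to Serre \cite{SerreCong}, and Jossen \cite{Jossen} applied this method to $1$-motives. Proposition \ref{hasse} is a statement of the same kind for any number of weights. Generation of $\H^2$ by cup products is familiar for cyclotomic coefficients, from a theorem of Tate \cite{Tate} and from the work of McCallum and Sharifi \cite{MS} on $S$-units. The topological half of Proposition \ref{lefschetz} is classical Lefschetz theory, and is close to Schnell's theorem on the tube mapping \cite{Schnell}.

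\section{Galois cohomology}\label{galois}

\subsection{Notation and duality}

Throughout, $F$ is a number field with absolute Galois group $G$, and $\ell$ is any prime. A \emph{representation} is a finite-dimensional continuous $\Ql$-representation of $G$ that is unramified almost everywhere. It is \emph{pure} of weight $w \in \Z$ if, for almost all $v$, the eigenvalues of geometric Frobenius are algebraic numbers all of whose complex conjugates have absolute value $(Nv)^{w/2}$. It is \emph{mixed} if its irreducible constituents are pure; their weights are then called its weights. Thus $\Ql(1)$ has weight $-2$. We write $\H^i(X)$ for $\H^i(X_{\overline F}, \Ql)$, and likewise for pairs. If $X$ is smooth and projective, $\H^i(X)$ is pure of weight $i$ \cite{Deligne}.

The letters $S$ and $T$ denote finite sets of places containing those above $\ell$ and $\infty$ and those at which the representations under discussion ramify. The groups $\H^i(G_T,V)$ are finite-dimensional and vanish for $i>2$. Put
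$$\H^i(F,V) := \varinjlim_T \H^i(G_T,V), \qquad \Sha^i_T(V) := \ker \Big( \H^i(G_T,V) \to \bigoplus_{v \in T} \H^i(F_v,V) \Big).$$
Then $\H^1(F, L^\vee \otimes N) = \Ext^1(L,N)$ in the category of representations, and $\H^1(G_T, L^\vee \otimes N)$ is the subspace of extensions unramified outside $T$. For a finite \'etale $F$-scheme $Z = \Spec R$, Shapiro's lemma, Kummer theory and the finiteness of class groups give
\begin{equation}\label{kummer}
\H^1(F, \H^0(Z)^\vee(1)) = R^\times \otimes_\Z \Ql.
\end{equation}

We use Poitou--Tate duality in the following form \cite[Ch.~5]{Nekovar}. Cohomology with compact support sits in an exact sequence
$$\bigoplus_{v \in T,\, v \nmid \infty} \H^{i-1}(F_v,V) \to \H^i_c(G_T,V) \to \Sha^i_T(V) \to 0 \qquad (i \geq 1).$$
There are perfect pairings
$$\H^i_c(G_T,V) \times \H^{3-i}(G_T, V^\vee(1)) \to \Ql,$$
compatible up to sign with connecting homomorphisms and with local duality. In particular, the image of $\bigoplus \H^0(F_v,V)$ is orthogonal to $\Sha^2_T(V^\vee(1))$.

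\begin{Lemm}\label{stable}
Suppose that $1$ is not an eigenvalue of Frobenius on $V(-1)$ at any $v \notin S$. Then $\H^i(G_S,V) = \H^i(G_T,V)$ and $\Sha^2_S(V) = \Sha^2_T(V)$ for all $T \supset S$.
\end{Lemm}

\begin{proof}
The remaining terms in the localization sequence are the cohomology groups of $V(-1)$ over the residue fields of the places $v \in T \setminus S$. They vanish. So does $\H^2(F_v,V) = \H^0(F_v, V^\vee(1))^\vee$.
\end{proof}

If $V$ is mixed and $-2$ is not one of its weights, the lemma applies to all large $S$. Then $\H^i(F,V)$ is finite-dimensional, and we write $\Sha^2(V)$ for the common value of the groups $\Sha^2_S(V)$.

\subsection{A Hasse principle}

\begin{Defi}\label{anchored}
A representation $E$ is \emph{admissible} if it has a subrepresentation $A$ on which $G$ acts through a finite quotient, and such that $E/A$ is mixed with weights $>0$. We then write $E^+$ for the largest subrepresentation of $E$ all of whose weights are $>0$. A map $\pi: E \to M$ is \emph{anchored} if $E$ is admissible, $\pi$ is surjective and $\pi(E^+) = 0$.
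\end{Defi}

The last condition says that every subrepresentation of $E$ with nonzero image in $M$ meets $A$. An anchored map followed by a surjection is again anchored.

\begin{Satz}\label{hasse}
Let $E$ be admissible, and let $x \in \H^1(F,E)$ restrict to zero in $\H^1(F_v,E)$ for almost all $v$. Then $x$ maps to zero in $\H^1(F,E/E^+)$.
\end{Satz}

\begin{proof}
Let $0 \to E \to \tilde E \to \Ql \to 0$ represent $x$. Let $\GG$ be the Zariski closure of the image of $G$ in $\mathrm{GL}(\tilde E)$, let $\GG^\circ$ be its identity component and $\g$ its Lie algebra. The group $\GG^\circ$ acts trivially on $A$. Put $m := \dim A + 1$.

Consider a Frobenius element $g$ at an unramified place where $x$ is locally trivial. It fixes some lift of $1 \in \Ql$. If $g$ lies in $\GG^\circ$, it also fixes $A$, so that
\begin{equation}\label{fixed}
\dim \ker (g-1 \mid \tilde E) \geq m.
\end{equation}
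By Chebotarev's theorem such elements are Zariski dense in $\GG^\circ$. Condition (\ref{fixed}) is closed, so it holds for all $g \in \GG^\circ(\overline \Q_\ell)$.

Next, fix one Frobenius element $\phi$ at an unramified place where the purity condition holds for all constituents of $\tilde E$. Sorting its eigenvalues by weight gives a decomposition
$$\tilde E = \bigoplus_{w \geq 0} \tilde E_w, \qquad \tilde E_0 = A \oplus \Ql e,$$
where $e$ lifts $1$, and $\tilde E_w \subset E$ for $w>0$. Let $\mu$ be the cocharacter for which $\mu(t)$ acts by $t^w$ on $\tilde E_w$. Any multiplicative relation among the eigenvalues of $\phi$ gives the corresponding linear relation among their weights. Hence $\mu$ takes values in the algebraic group generated by the semisimple part of $\phi$, and so in $\GG^\circ$. It induces a grading $\g = \bigoplus \g_w$ with $\g_w \tilde E_{w'} \subset \tilde E_{w+w'}$.

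Let $g \in \GG^\circ(\overline \Q_\ell)$ centralize $\mu$. For all but finitely many $t$, the element $\mu(t) g$ fixes no nonzero vector of $\bigoplus_{w>0} \tilde E_w$. As $\dim \tilde E_0 = m$, (\ref{fixed}) forces $\mu(t)g$, and therefore $g$, to act trivially on $\tilde E_0$. The centralizer of $\mu$ has Lie algebra $\g_0$, so $\g_0 e = 0$. Also $\g_w e = 0$ for $w<0$, since $\tilde E$ has no negative weights. The Poincar\'e--Birkhoff--Witt theorem now gives
$$U(\g) e = U(\g_{>0}) e = \Ql e \oplus P, \qquad \g e \subset P \subset \bigoplus_{w>0} \tilde E_w.$$

The space $P = U(\g) e \cap E$ is a $\GG^\circ$-module. It has no trivial constituent, because $\mu$ acts on it with positive weights. Since $G$ normalizes $\GG^\circ$, the same is true of $P' := \sum_{\sigma \in G} \sigma P$. Thus $P' \cap A = 0$. So $P'$ embeds in $E/A$, and $P' \subset E^+$. It follows that the image of $e$ in $\tilde E / E^+$ is killed by $\g$, and hence fixed by an open subgroup of $G$. The average over its orbit is a $G$-invariant lift of $1$.
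\end{proof}

\begin{Theo}\label{generation}
Let $0 \to N \to E \to L \to 0$ be an exact sequence of representations. Suppose that $E \to L$ is anchored and that $L$ has weights $>0$. Then the image of the connecting homomorphism
$$\delta : \H^1(F, N^\vee(1)) \to \H^2(F, L^\vee(1))$$
contains $\Sha^2(L^\vee(1))$.
\end{Theo}

\begin{proof}
The weights of $L^\vee(1)$ are $\leq -3$. Fix $S$ such that $E$ is unramified outside $S$ and Lemma \ref{stable} applies to $L^\vee(1)$. A class that is trivial at $v$ is unramified at $v$. Hence, for $T \supset S$,
$$\Sha^1_T(E) = \{ x \in \H^1(G_S,E) : x_v = 0 \text{ for all } v \in T \}.$$
These subspaces of a finite-dimensional space decrease as $T$ grows. We can therefore fix $T$ such that every element of $\Sha^1_T(E)$ is locally trivial at all places. As $E \to L$ factors over $E/E^+$, Proposition \ref{hasse} shows that $\Sha^1_T(E) \to \Sha^1_T(L)$ is zero.

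Take a linear form on $\H^2(F,L^\vee(1)) = \H^2(G_T, L^\vee(1))$ that vanishes on the image of $\delta$. By duality it is given by some $c \in \H^1_c(G_T,L)$ whose boundary in $\H^2_c(G_T,N)$ is zero. So $c$ lifts to $\H^1_c(G_T,E)$. The image of $c$ in $\Sha^1_T(L)$ then comes from $\Sha^1_T(E)$, and is zero. Thus $c$ comes from $\bigoplus \H^0(F_v,L)$, and the linear form vanishes on $\Sha^2(L^\vee(1))$.
\end{proof}

\begin{Folg}\label{cup}
Let $V$ be irreducible and pure of negative weight, and let $0 \neq \xi \in \H^1(F,V)$. Then $\Sha^2(V(1))$ is contained in the $\Ql$-span of the classes $\xi \cup b$, $b \in F^\times$.
\end{Folg}

\begin{proof}
View $\xi$ as an extension $0 \to \Ql \to E \to V^\vee \to 0$. Then $E^+$ embeds in the irreducible representation $V^\vee$. The extension does not split, so $E^+ = 0$. Apply Theorem \ref{generation} and (\ref{kummer}).
\end{proof}

\section{Interlude: Essential extensions}\label{pencils}

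An extension $0 \to M' \to E' \to M \to 0$ of representations is \emph{essential} if every nonzero subrepresentation of $E'$ meets $M'$. Anchored maps are built from such extensions one step at a time.

\begin{Lemm}\label{compose}
Let $0 \to M' \to E' \to M \to 0$ be essential, with $M$ mixed of weights $>0$. Let $\pi': N' \to M'$ be anchored. Let $0 \to N' \to N \to M \to 0$ be an extension whose push-out along $\pi'$ is $E'$. Then $N \to M$ is anchored.
\end{Lemm}

\begin{proof}
The representation $N$ is admissible, with the same $A$ as $N'$. Let $q: N \to E'$ be the natural map. Since $q^{-1}(M') = N'$,
$$q(N^+) \cap M' = q(N^+ \cap N') \subset \pi'(N'^+) = 0.$$
Hence $q(N^+) = 0$.
\end{proof}

There are two sources of essential extensions. The first is Kummer theory. A class $\kappa \in F^\times \otimes \Ql$ defines an extension of $\Ql$ by $\Ql(1)$. Tensoring it with $M(-1)$ gives an extension
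$$0 \to M \to M[\kappa] \to M(-1) \to 0,$$
whose class depends linearly on $\kappa$.

\begin{Lemm}\label{kummeressential}
Suppose that $\kappa$ has nonzero valuation at a place $v \nmid \ell$ at which $M$ is unramified. Then $M[\kappa]$ is essential.
\end{Lemm}

\begin{proof}
Let $\sigma$ be an element of the inertia group at $v$ with nonzero image in $\Z_\ell(1)$. Then $\sigma - 1$ kills $M$ and induces a bijection $M(-1) \to M$. So a subrepresentation with nonzero image in $M(-1)$ meets $M$.
\end{proof}

The second source is geometric. Let $X/F$ be smooth and projective of pure dimension $d$, not necessarily geometrically connected. Fix an ample line bundle $\mathcal L$ with first Chern class $\omega$. For $j \leq d$ let $P^j(X) \subset \H^j(X)$ be the kernel of $\omega^{d-j+1}$. Subvarieties are always polarized by the restriction of $\mathcal L$.

Let $d \geq 1$, and let $Y$ be a smooth divisor in $|\mathcal L^{\otimes k}|$ for some $k \geq 1$. By the weak Lefschetz theorem, $P^d(X)$ is the kernel of $\H^d(X) \to \H^d(Y)$. With $C(Y) := \H^{d-1}(Y) / \H^{d-1}(X)$ we get an extension
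\begin{equation}\label{pair}
0 \to C(Y) \to \H^d(X,Y) \to P^d(X) \to 0.
\end{equation}
The hard Lefschetz theorem gives $\H^{d-1}(Y) = P^{d-1}(Y) \oplus \omega \H^{d-3}(Y)(-1)$, and the second summand comes from $X$. Hence $P^{d-1}(Y) \to C(Y)$ is surjective.

\begin{Satz}\label{lefschetz}
There is such a divisor $Y$, defined over $F$, for which (\ref{pair}) is essential.
\end{Satz}

\begin{proof}
Embed $F$ in $\CC$. Homology is taken with rational coefficients, and we refer to \cite{Lamotke} for Lefschetz theory. On each component of $X_\CC$, the absolute value of the Euler characteristic of a smooth member of $|\mathcal L^{\otimes k}|$ tends to infinity with $k$. So we can choose $k$ such that $\mathcal L^{\otimes k}$ is very ample and the vanishing homology is nonzero on each component. Choose a Lefschetz pencil $(Y_t)$ in $|\mathcal L^{\otimes k}|$, defined over $F$, such that every singular member has exactly one node. Let $B$ be its base locus and let $U \subset \mathbb P^1_F$ parametrize the smooth members. We may assume $0, \infty \in U$.

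Let $\Delta_j \in \H_d(X,Y_0)$ be the Lefschetz thimbles, $\delta_j = \partial \Delta_j$ the vanishing cycles, and $T_j$ the corresponding local monodromies. The vanishing cycles on a given component span its vanishing homology and are conjugate up to sign. Hence all $\delta_j$ are nonzero. The thimbles form a basis of the first group in the Gysin sequence
$$\H_d(X \setminus Y_\infty, Y_0 \setminus B) \to \H_d(X,Y_0) \to \H_{d-2}(Y_\infty,B).$$
The last group vanishes by the weak Lefschetz theorem, so the $\Delta_j$ span $\H_d(X,Y_0)$.

Near the $j$-th critical value, the family of pairs $(X,Y_t)$ is topologically trivial outside a Milnor ball around the node. The $d$-th homology of this ball relative to the Milnor fiber is spanned by $\Delta_j$. Hence $T_j - 1$ maps $\H_d(X,Y_0)$ into $\Q \Delta_j$. By the Picard--Lefschetz formula,
$$\partial (T_j - 1) \gamma = \pm \langle \partial \gamma, \delta_j \rangle \, \delta_j.$$
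The image of $\partial$ is the vanishing homology, on which the intersection form is non-degenerate by the hard Lefschetz theorem. So the right hand side is nonzero for some $\gamma$, and $\Delta_j$ lies in the image of $T_j - 1$. Thus the monodromy has no nonzero coinvariants on $\H_d(X,Y_0)$, and no nonzero invariants on its dual.

The groups $\H^d(X,Y_t)$ are the stalks of a lisse $\Ql$-sheaf on $U$. Let $\Gamma$ be the image of the arithmetic fundamental group of $U$. It is a compact $\ell$-adic Lie group. By Hilbert's irreducibility theorem in the form of \cite[10.6]{SerreMW}, there is a point $t \in U(F)$ for which the associated map $G \to \Gamma$ is surjective. Put $Y := Y_t$. Any subrepresentation $W \subset \H^d(X,Y)$ is then stable under the geometric monodromy. If $W \cap C(Y) = 0$, then $W$ embeds in $P^d(X)$, on which the geometric monodromy acts trivially. So $W$ consists of invariants, and $W=0$ by the comparison with singular cohomology.
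\end{proof}

\section{Mixed motives}\label{motives}

We now list what is needed of a category $\MM$ of mixed motives over $F$. Cohomological notation is used, and $\Ext$ denotes Yoneda extensions.

\begin{Axio}[Realization]\label{axreal}
The category $\MM$ is a $\Q$-linear abelian tensor category. It has an exact faithful $\Q$-linear tensor functor $M \mapsto M_\ell$ to representations, and an invertible object $\one(1)$ with realization $\Ql(1)$.
\end{Axio}

It follows that exactness in $\MM$ can be checked on realizations, and that a subobject is determined by its realization.

\begin{Axio}[Geometry]\label{axgeom}
\leavevmode
\begin{itemize}
\item To each smooth projective $X/F$ are attached objects $\h^i(X)$ with realization $\H^i(X)$, and $\h^0(\Spec F) = \one$. For a smooth divisor $Y \subset X$ there are objects $\h^i(X,Y)$ and morphisms
$$\dots \to \h^{i-1}(Y) \to \h^i(X,Y) \to \h^i(X) \to \h^i(Y) \to \dots$$
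which realize the long exact sequence of the pair.
\item Let $Z = \Spec R$ be finite \'etale over $F$ and $b \in R^\times$. The class of $b$ in (\ref{kummer}) is the realization of an element of $\Ext^1_\MM(\h^0(Z), \one(1))$.
\end{itemize}
\end{Axio}

\begin{Axio}[Cohomological dimension]\label{axdim}
$\Ext^2_\MM(M,N) = 0$ for all objects $M$, $N$.
\end{Axio}

\begin{Bem}
The first two axioms hold for Nori's category of mixed motives \cite{HMS}. The Kummer extensions are obtained from $\h^1(\mathbb G_{m,Z}, \{1,b\})$ and the trace map $\h^0(Z) \to \one$. The third axiom is a conjecture of Beilinson. All three are part of the framework of \cite[Section 4]{Scholbach}. There $\MM$ is the heart of the motivic $t$-structure. The realization is faithful because of the weight filtration and the agreement of numerical and homological equivalence. Axiom \ref{axdim} follows from \cite[Axiom 4.1]{Scholbach}, since $\Ext^2(M,N)$ in a heart injects into $\mathrm{Hom}(M,N[2])$. The axioms of that paper on motives over finite fields and number rings play no role here.
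\end{Bem}

From now on we assume Axioms \ref{axreal}--\ref{axdim}. The last one is used only as follows. For an epimorphism $N \to M$, a monomorphism $A \to N$ and any object $L$, the maps
\begin{equation}\label{lift}
\Ext^1_\MM(L,N) \to \Ext^1_\MM(L,M), \qquad \Ext^1_\MM(N,L) \to \Ext^1_\MM(A,L)
\end{equation}
are surjective.

For $a \in F^\times$ and $M \in \MM$, tensoring a Kummer extension with $M(-1)$ gives an extension $M[a]$ of $M(-1)$ by $M$ in $\MM$. Its realization is $M_\ell[a]$. For $X$ and $Y$ as in Section \ref{pencils}, let $\mathrm p^d(X)$ be the kernel of $\h^d(X) \to \h^d(Y)$. Its realization is $P^d(X)$, so it does not depend on $Y$. For $d=0$ we put $\mathrm p^0(X) := \h^0(X)$.

\begin{Defi}\label{anchor}
An \emph{anchor} for $M \in \MM$ is a diagram
$$\h^0(Z) \hookrightarrow N \stackrel{\pi}{\longrightarrow} M$$
in $\MM$, with $Z$ finite \'etale over $F$, such that $N_\ell / \H^0(Z)$ is mixed of weights $>0$ and $\pi_\ell$ is anchored.
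\end{Defi}

If $M$ has an anchor, so does every quotient of $M$.

\begin{Lemm}\label{step}
Let $0 \to M' \to E' \to M \to 0$ be an extension in $\MM$ whose realization is essential, with $M_\ell$ mixed of weights $>0$. If $M'$ has an anchor, then so does $M$.
\end{Lemm}

\begin{proof}
Let $\h^0(Z) \subset N' \to M'$ be an anchor. By (\ref{lift}), $E'$ is the push-out of an extension $N$ of $M$ by $N'$. By Lemma \ref{compose}, $\h^0(Z) \subset N \to M$ is an anchor.
\end{proof}

\begin{Satz}\label{exist}
If $M$ has an anchor, then so does $M(-s)$ for all $s \geq 0$. For every polarized smooth projective $X/F$ of pure dimension $d$, the motive $\mathrm p^d(X)$ has an anchor.
\end{Satz}

\begin{proof}
If $M$ has an anchor, then $M_\ell$ is mixed of weights $\geq 0$. Take a prime number $a \neq \ell$ above which $M_\ell$ is unramified. Lemmas \ref{kummeressential} and \ref{step}, applied to $M[a]$, give an anchor for $M(-1)$. This proves the first claim.

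The second is proved by induction on $d$. For $d=0$, take $Z = X$ and $N = \h^0(X)$. For $d \geq 1$, choose $Y$ as in Proposition \ref{lefschetz}. Let $M'$ be the cokernel of $\h^{d-1}(X) \to \h^{d-1}(Y)$. It is a quotient of $\mathrm p^{d-1}(Y)$, so it has an anchor. Apply Lemma \ref{step} to
$$0 \to M' \to \h^d(X,Y) \to \mathrm p^d(X) \to 0. \qedhere$$
\end{proof}

\section{$f$-cohomology}\label{fcoh}

Recall that Axioms \ref{axreal}--\ref{axdim} are in force.

\subsection{Vanishing of $\H^2$}

\begin{Theo}\label{vanish}
If $M \in \MM$ has an anchor, then $\Sha^2(M_\ell^\vee(r)) = 0$ for all $r \geq 2$.
\end{Theo}

\begin{proof}
By Proposition \ref{exist} we may assume $r=2$. Let $A = \h^0(Z) \subset N \stackrel{\pi}{\to} M$ be an anchor, and put $L := M(-1)$. We have to show $\Sha^2(L_\ell^\vee(1)) = 0$.

Let $\Lambda \subset \H^1(F,N_\ell^\vee(1))$ be the $\Ql$-span of the realizations of the elements of $\Ext^1_\MM(N,\one(1))$. We first check that $\Lambda$ has finite codimension. Consider the exact sequence
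$$\H^1(F,(N/A)_\ell^\vee(1)) \to \H^1(F,N_\ell^\vee(1)) \to \H^1(F,A_\ell^\vee(1)).$$
The first term is finite-dimensional by Lemma \ref{stable}, since the weights occurring there are $\leq -3$. The last term is spanned by motivic classes, by (\ref{kummer}) and Axiom \ref{axgeom}. These extend to $N$ by (\ref{lift}). So $\Lambda$ surjects onto the last term, and its codimension is finite.

As $\H^2(F,L_\ell^\vee(1))$ is finite-dimensional too, the space
$$\mathcal H := \mathrm{Hom}_\Ql \big( \H^1(F,N_\ell^\vee(1)) / \Lambda, \ \H^2(F,L_\ell^\vee(1)) \big)$$
has finite dimension, say $k$. Choose distinct prime numbers $a_0, \dots, a_k$, different from $\ell$, above which $M_\ell$ is unramified. By (\ref{lift}) there are extensions
$$0 \to N \to E_j \to L \to 0$$
in $\MM$ whose push-out along $\pi$ is $M[a_j]$. Let $z_j \in \H^1(F, L_\ell^\vee \otimes N_\ell)$ be the class of $(E_j)_\ell$.

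For any $z \in \H^1(F,L_\ell^\vee \otimes N_\ell)$, let
$$\delta_z : \H^1(F,N_\ell^\vee(1)) \to \H^2(F,L_\ell^\vee(1))$$
be the connecting homomorphism of the twisted dual extension. Up to a fixed sign it is the cup product with $z$, so it depends linearly on $z$. By (\ref{lift}), every element of $\Ext^1_\MM(N,\one(1))$ extends to $E_j$. Its realization therefore comes from $\H^1(F,(E_j)_\ell^\vee(1))$, and is killed by $\delta_{z_j}$. Thus the $k+1$ maps $\delta_{z_j}$ lie in $\mathcal H$. So there are $t_j \in \Ql$, not all zero, such that
$$\delta_z = 0 \quad \text{for } z := \sum_j t_j z_j.$$

Let $E$ be the extension of $L_\ell$ by $N_\ell$ with class $z$. It need not be the realization of a motive. Its push-out along $\pi_\ell$ is $M_\ell[\kappa]$, where $\kappa = \sum_j a_j \otimes t_j$. If $t_j \neq 0$, then $\kappa$ has nonzero valuation at the places above $a_j$. By Lemmas \ref{kummeressential} and \ref{compose}, the map $E \to L_\ell$ is anchored. Theorem \ref{generation} now shows that $\Sha^2(L_\ell^\vee(1))$ is contained in the image of $\delta_z$, which is zero.
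\end{proof}

The local terms are dealt with by a well-known lemma, which does not depend on the axioms.

\begin{Lemm}\label{local}
Let $X/F$ be smooth and projective, and let $v$ be any finite place. Then $\H^0(F_v,\H^i(X)(m)) = 0$ if $m<0$ or $m>i$.
\end{Lemm}

\begin{proof}
For $v \mid \ell$, the representation $\H^i(X)(m)$ is Hodge--Tate and $0$ is not one of its Hodge--Tate weights \cite{Faltings}. Let $v \nmid \ell$, and put $q := Nv$. The eigenvalues $\alpha$ of a lift of geometric Frobenius on $\H^i(X)$ are algebraic integers \cite{Ochiai}. Poincar\'e duality and the hard Lefschetz theorem give
\begin{equation}\label{dual}
\H^i(X)^\vee \cong \H^i(X)(i),
\end{equation}
so $q^i/\alpha$ is an algebraic integer as well. Hence $\alpha = q^m$ implies $0 \leq m \leq i$.
\end{proof}

\begin{Theo}\label{jannsen}
Assume Axioms \ref{axreal}--\ref{axdim}. Let $X/F$ be smooth and projective, and let $S$ contain the places above $\ell$ and $\infty$ and those of bad reduction. Then
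$$\H^2(G_S,\H^i(X)(n)) = 0 \quad \text{for all } n > i+1.$$
The same holds for smooth projective varieties over any finite extension of $F$.
\end{Theo}

\begin{proof}
The last statement follows from the first by Shapiro's lemma. Since $\H^i(X)(n)$ has weight $i-2n \leq -4$, Lemma \ref{stable} allows us to replace $\H^2(G_S,-)$ by $\H^2(F,-)$. This functor is right exact.

Let $X'$ be polarized, smooth and projective of pure dimension $j$, and let $r \geq 2$. By Proposition \ref{exist} and Theorem \ref{vanish}, $\Sha^2(P^j(X')^\vee(r)) = 0$. For finite $v$, the group $\H^2(F_v,P^j(X')^\vee(r))$ is dual to $\H^0(F_v,P^j(X')(1-r))$, which vanishes by Lemma \ref{local}. Hence
\begin{equation}\label{prim}
\H^2(F,P^j(X')^\vee(r)) = 0 \quad \text{for } r \geq 2.
\end{equation}

We may assume that $X$ is equidimensional. By the Lefschetz decomposition, $\H^i(X)$ is a direct sum of representations $P^j(X)(-s)$ with $s \geq 0$. By the weak Lefschetz theorem, $P^j(X)$ embeds in $P^j(X')$ for a smooth linear section $X'$ of dimension $j$. By (\ref{dual}), $\H^i(X)(n) \cong \H^i(X)^\vee(n-i)$. This is therefore a quotient of a direct sum of representations $P^j(X')^\vee(n-i+s)$. As $n-i+s \geq 2$, the theorem follows from (\ref{prim}).
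\end{proof}

\subsection{Selmer groups}

In the next statement $X$ is regarded as a scheme over $\Q$ when forming $X(\CC)$ and real Deligne cohomology. For $n>i$,
$$\H^{i+1}_{\mathcal D}(X_{/\R},\R(n)) = \H^i(X(\CC),\R(n-1))^+,$$
where $+$ denotes the invariants under complex conjugation, acting both on $X(\CC)$ and on the coefficients.

\begin{Theo}\label{selmer}
Assume Axioms \ref{axreal}--\ref{axdim}. Let $X$ and $S$ be as in Theorem \ref{jannsen}, and let $V = \H^i(X)(n)$ with $n>i+1$. Then $\H^1_f(F,V) = \H^1(G_S,V)$, and
$$\dim_\Ql \H^1_f(F,V) = \dim_\R \H^{i+1}_{\mathcal D}(X_{/\R},\R(n)), \qquad \H^1_f(F,V^\vee(1)) = 0.$$
\end{Theo}

\begin{proof}
By (\ref{dual}), $V^\vee(1) \cong \H^i(X)(i+1-n)$. So Lemma \ref{local} and local duality give $\H^0(F_v,V) = \H^2(F_v,V) = 0$ for all finite $v$. For $v \nmid \ell$, the local Euler characteristic formula then shows $\H^1(F_v,V) = 0$. For $v \mid \ell$ it shows $\dim \H^1(F_v,V) = [F_v:\Ql] \dim V$. In this case $V$ is de Rham with $\mathrm{Fil}^0 D_{\mathrm{dR}}(V) = 0$ \cite{Faltings}, so $\H^1_f(F_v,V)$ has the same dimension \cite[Cor.~3.8.4]{BK}. Thus $\H^1_f(F_v,V) = \H^1(F_v,V)$ for all $v$, and $\H^1_f(F,V) = \H^1(G_S,V)$.

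We have $\H^0(G_S,V) = 0$, and $\H^2(G_S,V) = 0$ by Theorem \ref{jannsen}. The global Euler characteristic formula gives
$$\dim \H^1(G_S,V) = [F:\Q] \dim V - \sum_{v \mid \infty} \dim \H^0(F_v,V).$$
The right hand side is the dimension of the $(-1)$-eigenspace of complex conjugation on $\H^i(X(\CC),\R(n))$. This equals $\dim \H^i(X(\CC),\R(n-1))^+$.

Finally, $\H^1_f(F_v,V^\vee(1))$ is the annihilator of $\H^1_f(F_v,V)$ \cite[Prop.~3.8]{BK}, so it is zero. Hence $\H^1_f(F,V^\vee(1)) = \Sha^1_S(V^\vee(1))$. This group is dual to $\Sha^2_S(V) = 0$.
\end{proof}

Granting the functional equation, the dimension in Theorem \ref{selmer} is the order of vanishing of $L(\H^i(X),s)$ at $s = i+1-n$, as predicted in \cite{BK}. The passage to the weak Leopoldt conjecture is standard, cf.\ \cite{Jannsen} and \cite[App.~B]{PR}.

\begin{Folg}[Weak Leopoldt conjecture]\label{leopoldt}
Assume Axioms \ref{axreal}--\ref{axdim}. Let $X$ and $S$ be as above, let $m$ be any integer, and let $\mathcal T \subset \H^i(X)(m)$ be a Galois stable lattice. Put $F' := F(\mu_{2\ell})$ and $\Gamma := \mathrm{Gal}(F(\mu_{\ell^\infty})/F') \cong \Z_\ell$. Then
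$$\mathbf H^2(\mathcal T) := \varprojlim_k \H^2(G_{F(\mu_{\ell^k}),S},\mathcal T)$$
is a torsion $\Z_\ell[[\Gamma]]$-module.
\end{Folg}

\begin{proof}
The module is finitely generated, and $\mathbf H^2(\mathcal T(1)) = \mathbf H^2(\mathcal T)(1)$. We may therefore assume $m > i+1$. The group $G_{F',S}$ has $\ell$-cohomological dimension at most two, so $\mathbf H^2(\mathcal T)_\Gamma = \H^2(G_{F',S},\mathcal T)$. This is finite by Theorem \ref{jannsen}. A finitely generated $\Z_\ell[[\Gamma]]$-module with finite coinvariants is torsion.
\end{proof}

\begin{Bem}
For $X = \Spec F$ the proof of Theorem \ref{jannsen} takes place in the category of mixed Tate motives over $F$. There $\Ext^2$ is known to vanish, by Borel's computation of $K_*(F) \otimes \Q$; see \cite{DG}. In this case the argument is unconditional and recovers Soul\'e's theorem.
\end{Bem}

\begin{Bem}
Algebraic cycles can extend the range. Suppose that $M_\ell$ is irreducible and pure of positive weight, and that there is an extension of $M$ by $\one$ in $\MM$ whose realization does not split. In weight one, such extensions are expected to come from cycles with nonzero $\ell$-adic Abel--Jacobi class. The extension is an anchor for $M$. So Theorem \ref{vanish} gives $\Sha^2(M_\ell^\vee(r)) = 0$ for $r \geq 2$, whether or not $M$ is effective.
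\end{Bem}

\end{document}
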